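\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ent}{\operatorname{Ent}}

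\title{Exact moment asymptotics and a phase transition for the stochastic heat equation with a rough time fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
We consider the heat equation with a multiplicative Gaussian noise that is fractional in time, with Hurst parameter $H<1/2$, and H\"older continuous in space. The moment bounds of Chen, Hu, Kalbasi and Nualart match only when the H\"older exponent of the noise equals its growth exponent $\beta$. For every covariance in their class we prove a variational formula for the moments of all positive orders. It is asymptotically exact for high moments, and for large times whenever the growth is superexponential. For noises with stationary increments we obtain exact constants and find a phase transition at $H+\beta=1/2$. Below it, the Lyapunov exponents exist on the linear time scale and grow like $p^{(3+2H)/(1+2H)}$. The solution is intermittent at all positive orders if the variance of the increments is unbounded, or if the dimension is one.
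\end{minipage}
\end{center}

\section{Introduction}

A positive random field is {\it intermittent} when its $L^p(\Omega)$ norms grow in time at rates that increase strictly with $p$; see \cite{CM}. We determine these rates for the equation
\begin{equation}\label{E:SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\,\frac{\partial W}{\partial t}\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $u_0$ is measurable and lies between two positive constants, and $W$ is a centered Gaussian field with
\[
\E[W(t,x)W(s,y)]=\tfrac12\left(t^{2H}+s^{2H}-|t-s|^{2H}\right)Q(x,y),\qquad 0<H<1/2 .
\]
Put $d_Q(x,y)^2=Q(x,x)+Q(y,y)-2Q(x,y)$. The first of the following conditions is assumed throughout. The other two are used only where we say so.
\begin{itemize}
\item[\bf(H1)] $d_Q(x,y)^2\le C_0|x-y|^{2\alpha}$ for all $x,y$, where $1-2H<\alpha\le1$.
\item[\bf(H2)] For some $\beta\in[0,1)$ and $c>0$, $Q(x,y)\ge cM^{2\beta}$ whenever all coordinates of $x$ and $y$ are at least $M>0$.
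\item[\bf(S)] $\alpha<1$, and $d_Q(x,y)^2=V(x-y)$ for some function $V\not\equiv0$.
\end{itemize}

Extending work of Hu, Lu and Nualart \cite{HLN}, Chen, Hu, Kalbasi and Nualart \cite{CHKN} obtained a weak solution of \eqref{E:SHE} from the {\it Feynman-Kac formula}
\begin{equation}\label{E:FK}
u(t,x)=\E^B\left[u_0(B^x_t)\exp\int_0^tW(\ud s,B^x_{t-s})\right],
\end{equation}
where $B^x=x+B$ and $B$ is a standard Brownian motion independent of $W$. From now on $u$ is the field \eqref{E:FK}. The main result of \cite{CHKN} says that, under (H1) with $\alpha<1$ and (H2),
\begin{equation}\label{E:Old}
c\,p^{\frac{2-\beta}{1-\beta}}t^{\frac{2H+\beta}{1-\beta}}\le\log\E[u(t,x)^p]\le C\,p^{\frac{2-\alpha}{1-\alpha}}t^{\frac{2H+\alpha}{1-\alpha}}
\end{equation}
for large $t$ and large integers $p$. The two sides have the same order only when $\alpha=\beta$, which forces $\beta>1-2H$. Even then the constants differ.

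We close this gap. Let $\sigma^2(\phi)$ be the variance of $\int_0^1W(\ud s,\phi_s)$, which is made explicit in Section \ref{S:Cov}, and set
\begin{equation}\label{E:Phi}
\Phi_x(\lambda)=\frac12\sup\left\{\lambda\,\sigma^2(\phi)-\int_0^1|\dot\phi_s|^2\ud s:\ \phi\in H^1([0,1];\R^d),\ \phi_0=x\right\}.
\end{equation}
Theorem \ref{T:Var} bounds the moment of each real order $p>0$ on both sides in terms of $\Phi_x$, under (H1) alone. If $\alpha<1$ and $Q$ is not constant, it yields
\begin{equation}\label{E:Main}
\log\E[u(t,x)^p]=\frac pt\,\Phi_x\!\left((1+o(1))\,p\,t^{1+2H}\right).
\end{equation}
This always holds as $p\to\infty$, uniformly in $t\ge1$. It also holds as $t\to\infty$, for each $p>0$, whenever the moments grow superexponentially.

Under (S) we can evaluate \eqref{E:Main}. If $V(y)\sim a|y|^{2\beta}$ at infinity, with $a>0$, then Theorems \ref{T:Rates} and \ref{T:Lyap} give
\begin{equation}\label{E:Three}
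\log\E[u(t,x)^p]\sim
\begin{cases}
\mathcal{E}\,p^{\frac{2-\beta}{1-\beta}}\,t^{\frac{2H+\beta}{1-\beta}},& H+\beta>1/2,\\[0.3em]
\mathcal{E}\,p^{\frac{3+2H}{1+2H}}\,t\left(\log t+\frac{\log p}{1+2H}\right)^{\frac2{1+2H}},& H+\beta=1/2,\\[0.3em]
\mathcal{E}\,p^{\frac{3+2H}{1+2H}}\,t,& H+\beta<1/2,
\end{cases}
\end{equation}
with constants $\mathcal{E}\in(0,\infty)$ identified there. The first two lines hold when either $p$ or $t$ tends to infinity, and the third when $p\to\infty$. In the third case $t^{-1}\log\E[u(t,x)^p]$ has a finite positive limit for every $p>0$. Hence neither bound in \eqref{E:Old} has the right order when $H+\beta\le1/2$.

Intermittency survives the transition. Under (S), if $V$ is unbounded or $d=1$, we prove that
\begin{equation}\label{E:Int}
\liminf_{t\to\infty}\frac1t\log\frac{\|u(t,x)\|_q}{\|u(t,x)\|_p}>0\qquad\text{for all real }0<p<q,
\end{equation}
however weak the noise is (Theorem \ref{T:Int}). Without (S), intermittency can fail at low orders; see Remark \ref{R:Pin}. We do not decide whether \eqref{E:Int} holds at low orders for rapidly decorrelating noises in dimensions $d\ge2$, and we do not treat $2H+\alpha\le1$.

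\begin{remark}\label{R:Ex}
Let $d=1$ and $Q(x,y)=1+\frac12[V(x)+V(y)-V(x-y)]$. The choice $V(y)=(1+y^2)^\beta-1$, $0<\beta<1$, satisfies (H2), and it satisfies (H1) for every admissible $\alpha\ge\beta$. So all three cases of \eqref{E:Three} occur within the setting of \cite{CHKN}, for every $H$. For the Brownian choice $V(y)=|y|$ and $H>1/4$ we obtain
\[
\log\E[u(t,x)^p]\sim\frac{p^3\,t^{1+4H}}{8(1+4H)} .
\]
\end{remark}

The closest later work is that of Ma, Nualart and Xia \cite{MNX}. They proved \eqref{E:Old} for the Skorohod equation, with the lower bound for $\alpha=\beta$ and large integers $p$. Remark \ref{R:Sko} extends \eqref{E:Main} to that equation. For the space-time derivative of a fractional sheet, which is a distribution in space, exact asymptotics were found in \cite{CHSX} for $H>1/2$, and X.~Chen \cite{XC} studied $H<1/2$. On $\Z^d$ with independent sites, Kalbasi, Mountford and Viens \cite{KMV} proved that the almost sure exponent exists and is positive for $H\le1/2$. Section \ref{S:Lyap} shares with their work the use of approximate superadditivity and of reflected paths. Coarse graining combined with a change of the law of the environment is a standard tool for directed polymers; see Lacoin \cite{Lac}. Our argument for $d=1$ is related to the perturbation method for fluctuation bounds in \cite{Cha}.

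A formal computation explains the new exponents. A path with constant speed $v$ meets fresh values of the noise, and it collects a variance of order $tv^{1-2H}\int_0^{vt}V(r)r^{2H-2}\ud r$ at a cost of order $tv^2$. If the integral diverges like a power, the best speed gives the left side of \eqref{E:Old}. If it converges, the best speed has order $p^{1/(1+2H)}$, whatever $\alpha$ and $\beta$ are.

We write $\|X\|_p=(\E X^p)^{1/p}$ for $X\ge0$ and $p>0$, and $\|X\|_0=\exp\E\log X$. Set
\[
c_H=\frac{H(1-2H)}2,\qquad \beta_c=\frac12-H,\qquad \chi=\frac{2}{1+2H}=\frac1{1-\beta_c}>1 .
\]
Integer parts of vectors are taken coordinatewise. The positive constants $c,C$ may change between occurrences.

Section \ref{S:Cov} contains a perturbation estimate for the exponent in \eqref{E:FK}. The variational formula is proved in Section \ref{S:Var} and evaluated in Section \ref{S:Rates}. Sections \ref{S:Lyap} and \ref{S:Int} treat the Lyapunov exponents and intermittency. Two general lemmas are proved in the Appendix.

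\section{Covariance of the stochastic integral}\label{S:Cov}

Choose a separable real Hilbert space $\calK$, with norm $|\cdot|$, and $Y:\R^d\to\calK$ such that $Q(x,y)=\langle Y(x),Y(y)\rangle$. Then $d_Q(x,y)=|Y(x)-Y(y)|$. Let $\calH$ be the completion of the space of compactly supported $f:\R\to\calK$ for which
\[
\|f\|^2=c_H\iint_{\R^2}|f(r)-f(s)|^2|r-s|^{2H-2}\ud r\,\ud s<\infty .
\]
If $f$ vanishes outside an interval $I$ with endpoints $a<b$, then
\begin{equation}\label{E:Norm}
\|f\|^2=\int_I|f(s)|^2w_I(s)\ud s+c_H\iint_{I^2}|f(r)-f(s)|^2|r-s|^{2H-2}\ud r\,\ud s,
\end{equation}
where $w_I(s)=H[(s-a)^{2H-1}+(b-s)^{2H-1}]$. Note that $\int_Iw_I=|I|^{2H}$.

Fix $\kappa<1/2$ with $\alpha\kappa>\beta_c$, and put $g_t(\phi)=Y(\phi_\cdot)1_{[0,t]}$. By \cite[Theorem 2.2]{CHKN}, the integrals $\int_0^tW(\ud s,\phi_s)$ exist for $\kappa$-H\"older paths, and they form a centered Gaussian family with covariance $\langle g_t(\phi),g_t(\psi)\rangle$. This is the only result of \cite{CHKN} that our proofs use. In particular $\sigma^2(\phi)=\|g_1(\phi)\|^2$.

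Replacing $u_0$ by $1$ changes $\log u$ by a bounded amount, so we take $u_0\equiv1$ in all proofs. The letter $\zeta$ denotes an isonormal Gaussian process, independent of $B$, on the Hilbert space at hand. For a Hilbert space valued function $G$ of $B$, set
\[
Z(G)=\E^Be^{\zeta(G)},\qquad F_p(G)=\log\|Z(G)\|_p\quad(p\ge0).
\]
The norm \eqref{E:Norm} is invariant under time reversal. Hence $u(t,x)$ has the law of $Z(g_t(B^x))$.

For an interval $I$ define
\[
[\phi]_I=|I|^{\kappa-1/2}\sup_{r,s\in I,\ r\ne s}\frac{|\phi_r-\phi_s|}{|r-s|^\kappa}.
\]
The oscillation of $\phi$ on $I$ satisfies $\osc_I\phi\le|I|^{1/2}[\phi]_I$, and $[\phi]_I^2\le\int_I|\dot\phi|^2$. The variables $[B]_I$ are independent for disjoint intervals, and their law does not depend on $I$. By Fernique's theorem there is $c_*>0$ with
\begin{equation}\label{E:Fer}
\E^B\exp(c_*[B]_I^2)\le2 .
\end{equation}

\begin{proposition}\label{P:Pert}
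Let $\tau=t/n$ and $I_j=[(j-1)\tau,j\tau)$. Let $\phi,\psi$ be paths, possibly with jumps at multiples of $\tau$, and put $K_j=[\phi]_{I_j}+[\psi]_{I_j}+\tau^{-1/2}\sup_{I_j}|\phi-\psi|$. Then
\[
\|g_t(\phi)-g_t(\psi)\|^2\le C\tau^{2H+\alpha}\sum_{j=1}^n(1+K_j^2),
\]
where $C$ depends only on $H,\alpha,\kappa,C_0$.
\end{proposition}

\begin{lemma}\label{L:Block}
Let $I_1,\dots,I_n$ be disjoint bounded intervals, and let $f_j\in\calH$ vanish outside $I_j$. Then
\[
\bigg|\,\Big\|\sum_jf_j\Big\|^2-\sum_j\|f_j\|^2\bigg|\le\sum_j\int_{I_j}|f_j|^2w_{I_j}\le\sum_j\|f_j\|^2 .
\]
\end{lemma}
\begin{proof}
For $i\ne j$ we have $\langle f_i,f_j\rangle=-2c_H\int_{I_i}\int_{I_j}\langle f_i(r),f_j(s)\rangle|r-s|^{2H-2}\ud s\,\ud r$. Bound the inner product in $\calK$ by $\frac12(|f_i(r)|^2+|f_j(s)|^2)$, sum over $i\neq j$, and use $2c_H\int_{\R\setminus I}|r-s|^{2H-2}\ud r=w_I(s)$. The second inequality follows from \eqref{E:Norm}.
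\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Pert}]
Let $f_j=(Y(\phi)-Y(\psi))1_{I_j}$. For $r,s\in I_j$, (H1) gives
\[
|f_j(s)|^2\le C_0K_j^{2\alpha}\tau^\alpha,\qquad |f_j(r)-f_j(s)|^2\le4C_0K_j^{2\alpha}\tau^\alpha(|r-s|/\tau)^{2\alpha\kappa}.
\]
Since $2\alpha\kappa+2H-2>-1$, \eqref{E:Norm} yields $\|f_j\|^2\le C\tau^{2H+\alpha}K_j^{2\alpha}$. Now apply Lemma \ref{L:Block}.
\end{proof}

\section{Variational formula for the moments}\label{S:Var}

\begin{theorem}\label{T:Var}
Assume (H1), and let $\epsilon\in(0,1)$ and $p_0>0$. There is $C=C(\epsilon,p_0,d,H,\alpha,C_0,u_0)$ such that, for all real $p\ge p_0$, $t>0$ and $x\in\R^d$,
\begin{align}
\log\|u(t,x)\|_p&\le t^{-1}\Phi_x\big((1+\epsilon)pt^{1+2H}\big)+C\big(1+t\,p^{\frac1{2H+\alpha}}\big),\label{E:Up}\\
\log\|u(t,x)\|_p&\ge t^{-1}\Phi_x\big((1-\epsilon)pt^{1+2H}\big)-C\big(1+t\,p^{\frac1{2H+\alpha}}\big).\label{E:Low}
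\end{align}
The value $+\infty$ is allowed when $\alpha=1$.
\end{theorem}

\begin{corollary}\label{C:Var}
Suppose also that $\alpha<1$ and that $Q$ is not constant. Fix $x$ and $p_0>0$.
\begin{enumerate}[(a)]
\item For large $\lambda$, $c\lambda^\chi\le\Phi_x(\lambda)\le C\lambda^{1/(1-\alpha)}$. Under (H2), also $\Phi_x(\lambda)\ge c\lambda^{1/(1-\beta)}$.
\item Formula \eqref{E:Main} holds as $p\to\infty$, uniformly in $t\ge1$.
\item For each $p>0$, $t^{-1}\log\E[u(t,x)^p]\to\infty$ if and only if $\lambda^{-\chi}\Phi_x(\lambda)\to\infty$. In that case \eqref{E:Main} holds as $p+t\to\infty$ with $p\ge p_0$ and $t\ge1$, and the left side of \eqref{E:Int} is infinite for all $0<p<q$.
\end{enumerate}
\end{corollary}

In the proof of the theorem we may assume that $\epsilon\le\min(p_0,1/4)$, and it is enough to obtain factors $1\pm O(\epsilon)$. Write $\calI(\phi)=\frac12\int_0^t|\dot\phi|^2$. Rescaling time gives
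\[
\Lambda(p):=\sup_{\phi_0=x}\Big\{\frac p2\|g_t(\phi)\|^2-\calI(\phi)\Big\}=t^{-1}\Phi_x(pt^{1+2H}).
\]
We use the partition of Proposition \ref{P:Pert} with $n=\lceil t(p/\delta)^{1/(2H+\alpha)}\rceil$, where $\delta>0$ is a small constant that does not depend on $p,t,x$. Then $p\tau^{2H+\alpha}\le\delta$, and errors of size $Cn$ are admissible.

\subsection{Upper bound}

\begin{proof}[Proof of \eqref{E:Up}]
For $z=(z_1,\dots,z_n)\in(\Z^d)^n$, let $A_z$ be the event that $\lfloor B_{j\tau}/\sqrt\tau\rfloor=z_1+\dots+z_j$ for all $j$. Let $\phi^z$ be the polygonal path from $x$ whose increment over $I_j$ is $\sqrt\tau z_j$. Then $\calI(\phi^z)=|z|^2/2$. On $A_z$ the $j$th normalized increment of $B$ is within $\sqrt d$ of $z_j$. Hence
\[
\bbP^B(A_z)\le C^ne^{-(1-\epsilon)\calI(\phi^z)} .
\]
Also $[\phi^z]_{I_j}=|z_j|\le[B]_{I_j}+\sqrt d$ on $A_z$. By Proposition \ref{P:Pert}, the vector $\Delta=g_t(B^x)-g_t(\phi^z)$ therefore satisfies
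\[
p\|\Delta\|^2\le C\delta\sum_j(1+[B]_{I_j}^2)\quad\text{on }A_z .
\]
We have $Z(g_t(B^x))=\sum_zu_z$ with $u_z=e^{\zeta(g_t(\phi^z))}\,\E^B[e^{\zeta(\Delta)};A_z]$. Apply H\"older's inequality with exponents $p/(1-\epsilon)$ and $p/\epsilon$. Since $p/\epsilon\ge1$, Minkowski's inequality applies to the second factor, and
\[
\|u_z\|_p\le\exp\Big(\frac{p\|g_t(\phi^z)\|^2}{2(1-\epsilon)}\Big)\,\E^B\Big[\exp\Big(\frac{p\|\Delta\|^2}{2\epsilon}\Big);A_z\Big].
\]
If $\delta$ is small, H\"older's inequality and \eqref{E:Fer} bound the last expectation by $C^n\bbP^B(A_z)^{1-\epsilon}$. With $p'=p/[(1-\epsilon)(1-3\epsilon)]$ and $\Lambda\ge0$, we get
\[
\|u_z\|_p\le C^n\exp\Big(\frac{p\|g_t(\phi^z)\|^2}{2(1-\epsilon)}-(1-2\epsilon)\calI(\phi^z)\Big)\le C^ne^{\Lambda(p')-\epsilon|z|^2/2}.
\]
Because $\epsilon\le\min(p,1)$, it follows that $\|u(t,x)\|_p^\epsilon\le\sum_z\|u_z\|_p^\epsilon\le C^ne^{\epsilon\Lambda(p')}$.
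\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of \eqref{E:Low}]
Let $\mathcal T$ be the set of continuous paths $\psi$ from $0$ such that $|\psi_{j\tau}|\le\sqrt\tau$ and $[\psi]_{I_j}\le K$ for all $j$. If $K$ is a large constant, scaling and the Markov property give $\bbP^B(B\in\mathcal T)\ge e^{-Cn}$. Fix $\phi\in H^1$ with $\phi_0=x$, and let $A=\{B^x-\phi\in\mathcal T\}$. Since $\mathcal T$ is symmetric, the Cameron-Martin formula gives
\[
\bbP^B(A)=e^{-\calI(\phi)}\,\E^B\Big[\cosh\Big(\int_0^t\dot\phi\cdot\ud B\Big);B\in\mathcal T\Big]\ge e^{-\calI(\phi)-Cn}.
\]
Let $\Delta=g_t(B^x)-g_t(\phi)$. On $A$, Proposition \ref{P:Pert} applies with $K_j\le C(1+[\phi]_{I_j})$. For small $\delta$ it gives $p\|\Delta\|^2\le2\epsilon^2(n+\calI(\phi))$. The same bound holds for $\bar\Delta=\E^B[\Delta\mid A]$. By Jensen's inequality,
\[
Z(g_t(B^x))\ge\bbP^B(A)\exp\zeta(g_t(\phi)+\bar\Delta).
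\]
Using $\|a+b\|^2\ge(1-\epsilon)\|a\|^2-\epsilon^{-1}\|b\|^2$, we obtain
\[
\log\|u(t,x)\|_p\ge\frac{(1-\epsilon)p}2\|g_t(\phi)\|^2-(1+\epsilon)\calI(\phi)-Cn .
\]
The supremum over $\phi$ is at least $\Lambda\big(\frac{1-\epsilon}{1+\epsilon}p\big)-Cn$.
\end{proof}

\subsection{Consequences}

Let $S(R)=\sup\{\sigma^2(\phi):\phi_0=x,\ \int_0^1|\dot\phi|^2\le R^2\}$, so that
\begin{equation}\label{E:Leg}
\Phi_x(\lambda)=\tfrac12\sup_{R\ge0}\big(\lambda S(R)-R^2\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{C:Var}]
The paths in the definition of $S(R)$ satisfy $|\phi_r-\phi_s|\le R|r-s|^{1/2}$. So \eqref{E:Norm} gives $S(R)\le C(1+R^{2\alpha})$. Under (H2), a straight path in the direction $(1,\dots,1)$ and the first term of \eqref{E:Norm} give $S(R)\ge cR^{2\beta}$ for large $R$. Next take a smooth $1$-periodic path $\psi$ from $x$ along which $Y$ is not constant, and let $\phi_s=\psi_{ks}$ for an integer $k$. Each of the $k$ diagonal squares of side $1/k$ contributes $ck^{-2H}$ to \eqref{E:Norm}. Hence $S(R)\ge cR^{1-2H}$ for large $R$. Part (a) follows from \eqref{E:Leg}.

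Put $\lambda=pt^{1+2H}$, so that $t^{-1}\lambda^\chi=tp^\chi$. The equivalence in (c) is then immediate from Theorem \ref{T:Var}. For $t\ge1$ and $p\ge p_0$, the error term in that theorem is at most $Ctp=Cp^{1-\chi}t^{-1}\lambda^\chi$. In both (b) and (c) this is eventually below $t^{-1}\Phi_x(\epsilon\lambda)$. The function $\Phi_x$ is convex and vanishes at $0$, so it is superadditive. Thus, eventually,
\[
\Phi_x((1-2\epsilon)\lambda)\le t\log\|u(t,x)\|_p\le\Phi_x((1+2\epsilon)\lambda),
\]
which is \eqref{E:Main}. In case (c), superadditivity also gives $t\log(\|u\|_q/\|u\|_p)\ge\Phi_x(\frac{q-p}2t^{1+2H})$ for large $t$. The right side divided by $t^2$ tends to infinity.
\end{proof}

\begin{remark}
Let $\alpha=1$ and $\lambda_*=\liminf_{R\to\infty}R^2/S(R)$. By Theorem \ref{T:Var} and \eqref{E:Leg}, $\E[u(t,x)^p]$ is finite if $pt^{1+2H}<\lambda_*$ and infinite if $pt^{1+2H}>\lambda_*$. For $Q(x,y)=x\cdot y$ one has $0<\lambda_*<\infty$.
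\end{remark}

\begin{remark}\label{R:Sko}
The Skorohod solution is obtained by inserting $\exp(-\frac12\|g_t(B^x)\|^2)$ in \eqref{E:FK}; see \cite[Theorem 3.1]{MNX}. In both proofs above, with $\phi=\phi^z$ in the first,
\[
\big|\,\|g_t(B^x)\|^2-\|g_t(\phi)\|^2\big|\le\epsilon\|g_t(\phi)\|^2+2\epsilon^{-1}\|\Delta\|^2 .
\]
The last term is absorbed by decreasing $\delta$. Hence, for $p_0>1$, Theorem \ref{T:Var} and its consequence \eqref{E:Main} hold for the Skorohod solution, with $p-1$ in place of $p$ in the argument of $\Phi_x$.
\end{remark}

\begin{remark}\label{R:Pin}
An error of order $t$ cannot be avoided in \eqref{E:Low}. Let $d\ge3$, $u_0\equiv1$, $p\ge1$ and $Q(x,y)=\theta\varphi(x)\varphi(y)$, where $\varphi\not\equiv0$ is Lipschitz with compact support. Let $E_j$ be the event that $B^x$ meets this support during $I_j=[j-1,j)$. Then $\sup_x\bbP^B(E_j)\le Cj^{-d/2}$. By Lemma \ref{L:Block} and Minkowski's inequality,
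\[
\|u(t,x)\|_p\le\E^B\prod_j(1+X_j),\qquad X_j=1_{E_j}\big(e^{Cp\theta(1+[B]_{I_j}^2)}-1\big).
\]
Since $\sum_jj^{-3d/8}<\infty$, H\"older's inequality gives $\sup_x\sum_j\E^BX_j\le1/2$ for small $\theta$. Expanding the product and using the Markov property, we find $1\le\|u(t,x)\|_1\le\|u(t,x)\|_p\le2$ for all $t$. So \eqref{E:Int} fails, while the main term in \eqref{E:Low} is at least $ct$ for large $t$.
\end{remark}

\section{Growth rates under stationary increments}\label{S:Rates}

Assume (S) from now on. The L\'evy-Khinchin formula gives
\[
V(y)=\int|e^{i\xi\cdot y}-1|^2\mu(\ud\xi),
\]
where $\mu$ is a symmetric measure on $\R^d\setminus\{0\}$ that integrates $1\wedge|\xi|^2$. There is no quadratic term because $\alpha<1$. The transition is governed by
\[
\calJ=\int_{\R^d}V(y)|y|^{2H-1-d}\ud y=C_{d,H}\int|\xi|^{1-2H}\mu(\ud\xi).
\]
The first integral converges at the origin by (H1). For $0<b<1$ put $\mathsf k(b,\theta)=\frac{1-b}{2b}(b\theta)^{1/(1-b)}$. For $\beta_c<\beta<1$, let $\mathcal S_\beta$ be the supremum of
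\begin{equation}\label{E:Sb}
\int_0^1|\psi_s|^{2\beta}w_{[0,1]}(s)\ud s+c_H\int_0^1\!\!\int_0^1|\psi_r-\psi_s|^{2\beta}|r-s|^{2H-2}\ud r\,\ud s
\end{equation}
over all paths with $\psi_0=0$ and $\int_0^1|\dot\psi|^2\le1$.

\begin{theorem}\label{T:Rates}
Assume (H1) and (S), and fix $x$ and $p_0>0$. In (b) and (c), $a>0$ and the limit is $p+t\to\infty$ with $p\ge p_0$, $t\ge1$.
\begin{enumerate}[(a)]
\item If $\calJ=\infty$, then $\lambda^{-\chi}\Phi_x(\lambda)\to\infty$. If $\calJ<\infty$, then $\Phi_x(\lambda)\le C(\lambda+\lambda^\chi)$ for all $\lambda\ge0$.
\item If $V(y)\sim a|y|^{2\beta}$ at infinity with $\beta>\beta_c$, then $0<\mathcal S_\beta<\infty$ and
\[
\log\E[u(t,x)^p]\sim\mathsf k(\beta,a\mathcal S_\beta)\,p^{\frac{2-\beta}{1-\beta}}t^{\frac{2H+\beta}{1-\beta}} .
\]
\item If $V(y)\sim a|y|^{1-2H}$ at infinity, then
\[
\log\E[u(t,x)^p]\sim\mathsf k(\beta_c,2c_Ha)\,p^{1+\chi}\,t\Big(\log t+\frac{\log p}{1+2H}\Big)^{\chi}.
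\]
\item If $\calJ<\infty$ and $V(y)=\omega(|y|^2)$ with $\omega$ concave, then as $p\to\infty$, uniformly in $t\ge1$,
\[
\log\E[u(t,x)^p]\sim\mathsf k\Big(\beta_c,\ 2c_H\int_0^\infty\omega(r^2)r^{2H-2}\ud r\Big)\,p^{1+\chi}\,t .
\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:S}
Let $\omega\ge0$ be concave and nondecreasing, with $V(y)\le\omega(|y|^2)$. For every unit vector $e$,
\begin{align}
S(R)&\le2Q(x,x)+2\omega(R^2)+2c_HR^{1-2H}\int_0^R\omega(r^2)r^{2H-2}\ud r,\label{E:SUp}\\
S(R)&\ge2c_HR^{1-2H}\int_0^R(1-r/R)\,V(re)\,r^{2H-2}\ud r.\label{E:SLow}
\end{align}
\end{lemma}
\begin{proof}
If $\int_0^1|\dot\phi|^2\le R^2$, the Cauchy-Schwarz inequality gives $\int_0^{1-r}|\phi_{s+r}-\phi_s|^2\ud s\le r^2R^2$. Extend this integrand by zero to $[0,1]$. Jensen's inequality then gives
\begin{equation}\label{E:Jen}
\int_0^{1-r}V(\phi_{s+r}-\phi_s)\ud s\le\omega(r^2R^2).
\end{equation}
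Also $|Y(\phi_s)|^2\le2Q(x,x)+2\omega(R^2)$. Inserting both bounds in \eqref{E:Norm} proves \eqref{E:SUp}. For \eqref{E:SLow}, take $\phi_s=x+Rse$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Rates}]
If $\calJ=\infty$, averaging \eqref{E:SLow} over $e$ shows that $S(R)/R^{1-2H}\to\infty$. If $\calJ<\infty$, take
\begin{equation}\label{E:Omega}
\omega(\rho)=\int\min(4,\rho|\xi|^2)\mu(\ud\xi),\qquad\text{for which}\quad\int_0^\infty\omega(r^2)r^{2H-2}\ud r=C\calJ<\infty .
\end{equation}
For a nondecreasing $\omega$, convergence of this integral implies $\omega(R^2)=o(R^{1-2H})$. So $S(R)\le C(1+R^{1-2H})$. Now (a) follows from \eqref{E:Leg}.

For the other parts, suppose that $S(R)\sim\theta R^{2b}(\log R)^\iota$, with $0<b<1$ and $\iota\in\{0,1\}$. Only values $R=\lambda^{1/(2-2b)+o(1)}$ matter in \eqref{E:Leg}, and maximizing gives
\[
\Phi_x(\lambda)\sim\mathsf k(b,\theta)\Big[\lambda\Big(\frac{\log\lambda}{2-2b}\Big)^\iota\,\Big]^{1/(1-b)} .
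\]
By Corollary \ref{C:Var}, it remains to find the asymptotics of $S$.

In (b) we have $\beta\le\alpha$, hence $V(y)\le C|y|^{2\beta}$ for all $y$. Write $\phi=x+R\psi$. Both $R^{-2\beta}V(Ry)$ and $R^{-2\beta}|Y(x+Ry)|^2$ tend to $a|y|^{2\beta}$, uniformly for $|y|\le1$. By \eqref{E:Jen} with $\omega(\rho)=C\rho^\beta$, the region $|r-s|\le\delta$ contributes at most $C\delta^{2(\beta-\beta_c)}$ to $R^{-2\beta}\sigma^2(\phi)$, and likewise to \eqref{E:Sb}. Thus $\mathcal S_\beta<\infty$, and $R^{-2\beta}\sigma^2(\phi)$ tends to $a$ times \eqref{E:Sb}, uniformly in $\psi$. So $S(R)\sim a\mathcal S_\beta R^{2\beta}$.

In (c), apply Lemma \ref{L:S} with $\omega(\rho)=(a+\epsilon)\min(\rho^\alpha,\rho^{\beta_c})+C_\epsilon\min(\rho^\alpha,1)$, and let $\epsilon\to0$. This gives $S(R)\sim2c_HaR^{1-2H}\log R$.

In (d), $\omega$ is nondecreasing because it is concave and nonnegative. The two bounds of Lemma \ref{L:S} are then asymptotically equal.
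\end{proof}

To obtain the constant in Remark \ref{R:Ex}, note that replacing $\psi_s$ by $\int_0^s|\dot\psi|$ does not decrease \eqref{E:Sb}. For nondecreasing $\psi$ and $\beta=1/2$, \eqref{E:Sb} equals $\int_0^1\dot\psi_s(1-s)^{2H}\ud s$. Hence $\mathcal S_{1/2}=(1+4H)^{-1/2}$, while $\mathsf k(1/2,\theta)=\theta^2/8$.

\section{Lyapunov exponents on the linear time scale}\label{S:Lyap}

\begin{theorem}\label{T:Lyap}
Assume (H1), (S) and $\calJ<\infty$. For every $p\ge0$ the limit
\[
\ell(p)=\lim_{t\to\infty}t^{-1}\log\|u(t,x)\|_p
\]
exists in $(0,\infty)$ and does not depend on $x$. The function $\ell$ is continuous at $0$. Moreover, $\mathcal E=\lim_{\lambda\to\infty}\lambda^{-\chi}\Phi_x(\lambda)$ exists in $(0,\infty)$. As $p\to\infty$, we have $\ell(p)\sim\mathcal Ep^\chi$ and $\log\E[u(t,x)^p]\sim\mathcal Ep^{1+\chi}t$ uniformly in $t\ge1$.
\end{theorem}

\begin{proof}
Apply Theorems \ref{T:Var} and \ref{T:Rates}(a), with $p=1$, to the covariance $2\theta Q$. For each $\theta>0$ this gives
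\begin{equation}\label{E:Exp}
\E^B\exp(\theta\|g_t(B^x)\|^2)\le e^{C(1+t)},\qquad t>0 .
\end{equation}

Fix $p\ge0$. We consider families $G$ indexed by $t$ and a second parameter $L$, and write $\overline{\lim}$ for $\limsup_{L\to\infty}\limsup_{t\to\infty}$. Call $G$ {\it tame} if $\overline{\lim}\,t^{-1}F_p(\theta G)$ is finite for every $\theta>0$, and {\it negligible} if it is zero for every $\theta>0$. Suppose that $G$ is tame and $E$ is negligible. By Lemma \ref{L:F}(a), $G+E$ is tame. The same lemma, applied to $(G,E)$ and to $(G+E,-E)$, gives
\begin{equation}\label{E:Stab}
\overline{\lim}\ t^{-1}|F_p(G+E)-F_p(G)|=0 .
\end{equation}
The family $g_t(B^x)$ is tame by \eqref{E:Exp}. The vector $Y(x)1_{[0,t]}$ is negligible, since its squared norm is $Q(x,x)t^{2H}$. By (S), the inner products of the vectors $Y(x+y)-Y(x)$ do not depend on $x$. So we may assume that $x=0$ and $Y(0)=0$. Write $g_t=g_t(B)$.

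\paragraph{Step 1. Independent blocks.}
Let $t\ge L\ge1$, $n=\lceil t/L\rceil$ and $I_j=[(j-1)L,jL)$. Define
\[
f_0=\sum_{j=1}^nY(B_{(j-1)L})1_{I_j\cap[0,t]},\qquad f_j=(g_t-f_0)1_{I_j},\qquad E=\sum_{j=1}^nw_{I_j}^{1/2}f_j\in L^2(\R;\calK).
\]
We claim that $f_0$ and $E$ are negligible. Take $\omega$ from \eqref{E:Omega}, and put
\[
\varepsilon_L=\int_L^\infty\omega(r^2)r^{2H-2}\ud r,\qquad v^2=1+\frac1{nL}\sum_j[B]_{I_j}^2 .
\]
Then $\sum_j(\osc_{I_j}B)^2\le nL^2v^2$. Consequently $|B_{jL}|\le nLv$ for $j\le n$, and $\sum_{j=0}^{n-k}|B_{(j+k)L}-B_{jL}|^2\le nk^2L^2v^2$. The integral of $|r-s|^{2H-2}$ over $I_j\times I_{j+k}$ is at most $CL^{2H}k^{2H-2}$ for $k\ge1$. By Jensen's inequality and the bound $\omega(v^2\rho)\le v^2\omega(\rho)$,
\[
\|f_0\|^2+\|E\|^2\le Cv^2\Big[t^{2H}\omega(n^2L^2)+nL^{2H}\sum_{k\ge1}k^{2H-2}\omega(k^2L^2)\Big]\le C\varepsilon_L\,tv^2 .
\]
Since $tv^2\le t+\sum_j[B]_{I_j}^2$ and $\varepsilon_L\to0$, the claim follows from \eqref{E:Fer} and Lemma \ref{L:F}(a).

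Let $G'=g_t-f_0$ and $G''=(f_1,\dots,f_n)\in\calH^n$. Lemma \ref{L:Block} applies to linear combinations of realizations of these vectors. Lemma \ref{L:F}(b) therefore gives
\[
F_p(\theta G')\le F_p(\theta(G''\oplus E)),\qquad F_p(\theta G'')\le F_p(\theta(G'\oplus E)).
\]
Hence $G''$ is tame, and \eqref{E:Stab} yields $\overline{\lim}\,t^{-1}|F_p(g_t)-F_p(G'')|=0$.

\paragraph{Step 2. Existence of the limit.}
In $Z(G'')$ the blocks carry independent noises. By the Markov property,
\[
Z(G'')=Z((f_1,\dots,f_{n-1}))\int\mathcal Z(y)\,\pi(\ud y).
\]
Here $\pi$ is a probability measure determined by the first $n-1$ noises. The variable $\mathcal Z(y)$ depends only on the last noise, and by (S) it has the law of $Z(g_{L'})$, where $L'=t-(n-1)L$. For $p\ge1$, Jensen's inequality and induction give
\[
F_p(G'')\le(n-1)F_p(g_L)+F_p(g_{L'}).
\]
For $0\le p\le1$ they give the reverse inequality. The last term is bounded in $t$ by \eqref{E:Exp}. For $p\ge1$, Step 1 now gives $\limsup_tF_p(g_t)/t\le\liminf_LF_p(g_L)/L$. For $p\le1$ it gives $\liminf_tF_p(g_t)/t\ge\limsup_LF_p(g_L)/L$. So $\ell(p)$ exists and is finite. Lemma \ref{L:F}(c) gives $\ell(0)\le\ell(p)\le\ell(0)+Cp$ for $p\le1$.

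\paragraph{Step 3. Positivity.}
Let $t$ be an integer, and write $B=\Pi+b$, where $\Pi$ interpolates $B$ linearly between integer times. Multiplying the bridges $b|_{[j-1,j]}$ by independent symmetric signs $\varsigma_j$ preserves the law of $B$. It turns $g_t$ into $g^*+\sum_j\varsigma_je_j$, where $g^*$ does not depend on the signs and $e_j=\frac12(Y(\Pi+b)-Y(\Pi-b))1_{[j-1,j)}$. Averaging over the signs and then using Jensen's inequality,
\[
F_0(g_t)\ge\sum_{j=1}^t\E\,\E^B\log\cosh\zeta(e_j).
\]
By (S) the terms are equal. They are positive because $|e_1(s)|^2=V(2b_s)/4$ and $V\not\equiv0$. Thus $\ell(0)>0$.

\paragraph{Step 4. High moments.}
Divide \eqref{E:Up} and \eqref{E:Low} by $t$ and let $t\to\infty$. For $p\ge1$,
\[
((1-\epsilon)p)^\chi\limsup_{\lambda\to\infty}\frac{\Phi_x(\lambda)}{\lambda^\chi}-Cp\le\ell(p)\le((1+\epsilon)p)^\chi\liminf_{\lambda\to\infty}\frac{\Phi_x(\lambda)}{\lambda^\chi}+Cp .
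\]
Divide by $p^\chi$, let $p\to\infty$, and then let $\epsilon\to0$. The limit $\mathcal E$ therefore exists, and the remaining claims follow from Corollary \ref{C:Var}.
\end{proof}

\section{Intermittency at all positive orders}\label{S:Int}

\begin{theorem}\label{T:Int}
Assume (H1) and (S). Then \eqref{E:Int} holds in each of the following cases.
\begin{enumerate}[(i)]
\item $\int_{|\xi|\le1}|\xi|^{-\gamma}\mu(\ud\xi)=\infty$ for some $\gamma\in[0,2H)$. This is true with $\gamma=0$ if $V$ is unbounded.
\item $d=1$.
\end{enumerate}
\end{theorem}

If $\calJ=\infty$, the result follows from Theorem \ref{T:Rates}(a) and Corollary \ref{C:Var}(c). So let $\calJ<\infty$. The function $p\ell(p)$ is convex and vanishes at $0$. If $\ell(p)=\ell(q)$ for some $0<p<q$, then $\ell$ is constant on $(0,q]$, and by continuity on $[0,q]$. It is therefore enough to prove that
\begin{equation}\label{E:Goal}
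\ell(q)>\ell(0)\qquad\text{for every }q\in(0,1].
\end{equation}
As in Section \ref{S:Lyap}, we may take $x=0$ and $Y(y)=e^{i\xi\cdot y}-1$, in the real Hilbert space $\calK$ of Hermitian functions in $L^2(\mu)$. By \eqref{E:Exp}, there is $C_1$ with $\E^B\exp(2\|g_t(B)\|^2)\le e^{C_1t}$ for $t\ge1$.

\subsection{Changing the law of the noise}

Let $G$ and $\bar G$ be functions of $B$ with values in the same Hilbert space, whose squared norms have all exponential moments. Let $\bP$ be the law of $(\zeta,B)$ that has density $\rho=e^{\zeta(\bar G)}/Z(\bar G)$ with respect to the product law. Under $\bP$ the law of $\zeta$ is unchanged, and
\begin{equation}\label{E:Gibbs}
\bE[\zeta(\bar G)-\log\rho]=F_0(\bar G).
\end{equation}
The density $\rho$ has all moments, since $Z(\bar G)\ge e^{\zeta(\E^B\bar G)}$. A {\it label} is a countably valued function $A$ of $B$ whose Shannon entropy $\Ent(A)$ under $\bP$ is finite.

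\begin{lemma}\label{L:Apriori}
Suppose that $\E^B\exp(2\|\bar G\|^2)\le e^{C_1t}$. For any $n$ disjoint intervals $I_j$, and any square integrable Hilbert space valued function $G'$ of $B$,
\[
\bE\sum_j[B]^2_{I_j}\le C(n+t),\qquad\bE\,\zeta(G')\le\big(2C_1t\,\bE\|G'\|^2\big)^{1/2}.
\]
In particular, if the $I_j$ partition $[0,t)$ and have length $T\ge1$, then
\begin{equation}\label{E:Osc}
\bE\sum_j(\osc_{I_j}B)^2\le C_2Tt,
\end{equation}
where $C_2$ depends only on $C_1$ and $c_*$.
\end{lemma}
\begin{proof}
By Jensen's inequality and Lemma \ref{L:F}(a),
\[
\bE\log\rho\le\E\log\E^B\rho^2=F_0(2\bar G)-2F_0(\bar G)\le C_1t .
\]
Hence $\bE U\le C_1t+\log\E\,\E^Be^U$. Take $U=c_*\sum_j[B]^2_{I_j}$ for the first bound. For the second, take $U=\theta\zeta(G')-\theta^2\|G'\|^2/2$ and optimize over $\theta>0$.
\end{proof}

\begin{lemma}\label{L:Tilt}
Let $0<q\le1$, let $A$ be a label, and put $\Gamma=q\,\bE[\zeta(G)-\log\rho]-2\Ent(A)$.
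\begin{enumerate}[(a)]
\item $qF_q(G)\ge\Gamma+\frac{q^2}4\,\bE\big\|\bE[G\mid A]\big\|^2$.
\item Let $P_a$ be orthogonal projections of rank $N_a$, with $\bE N_A<\infty$. For $0<\eta\le1/5$,
\[
qF_q(G)\ge\Gamma+q\eta\,\bE\,\zeta(P_AG)-4\eta^2\,\bE N_A .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi_a=\bP(A=a)$. Suppose that for each $a$ we have a transform $\zeta^a$ of $\zeta$, and a function $\Psi_a$ of $\zeta$, such that $\zeta^a$ is isonormal under $e^{-\Psi_a}\ud\bbP$. Jensen's inequality for the probability measure $\rho\,\ud\bbP^B$ gives
\[
\E Z(G)^q=\E\Big[e^{-\Psi_a}\big(\E^Be^{\zeta^a(G)}\big)^q\Big]\ge\bE\Big[e^{-\Psi_a}\big(e^{\zeta^a(G)}/\rho\big)^q;A=a\Big].
\]
Multiply by $\pi_a$, sum over $a$, and apply Jensen's inequality again:
\[
qF_q(G)\ge q\,\bE[\zeta^A(G)-\log\rho]-\bE\Psi_A-\Ent(A).
\]
Let $m_a=\E e^{\Psi_a}$. Since $\zeta$ keeps its law under $\bP$, we have $\bE[\pi_Ae^{\Psi_A}/m_A]\le\sum_a\pi_a=1$. So $\bE\Psi_A\le\bE\log m_A+\Ent(A)$, and
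\[
qF_q(G)\ge\Gamma+q\,\bE[\zeta^A(G)-\zeta(G)]-\bE\log m_A .
\]
For (a), take $\zeta^a=\zeta+\langle h_a,\cdot\rangle$ with $h_a=\frac q2\bE[G\mid A=a]$. Then $\Psi_a=\zeta(h_a)+\frac12\|h_a\|^2$ and $\log m_a=\|h_a\|^2$.

For (b), take $\zeta^a=\zeta\circ(1+\eta P_a)$ and put $\theta=(1+\eta)^2-1$. Then $\Psi_a=\frac\theta2\sum_k\zeta(e_k)^2-\frac{N_a}2\log(1+\theta)$, where $(e_k)$ is an orthonormal basis of the range of $P_a$. Hence $m_a=(1-\theta^2)^{-N_a/2}\le e^{4\eta^2N_a}$.
\end{proof}

\subsection{Long-range correlations}

Lemma \ref{L:Tilt}(a) gives a gain only if the path moves on large scales. We force this by adding a slow independent Brownian motion, and we first show that doing so costs little.

\begin{proof}[Proof of \eqref{E:Goal} in case (i)]\leavevmode

\paragraph{Step 1. Adding an independent motion.}
Let $0<\delta<1$ and $X=\sqrt{1-\delta}\,B$. Let $\hB$ be $\sqrt\delta$ times an independent two-sided Brownian motion, with expectation $\widehat\E$. Then $X+\hB$ is a standard Brownian motion on $[0,t]$. For a function $f$ that vanishes outside $[0,t]$ and is $\alpha\kappa$-H\"older inside, define
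\[
\calD f(s)=c_\calD\int_\R(f(s)-f(r))\,|s-r|^{H-3/2}\ud r .
\]
The integral converges absolutely for $s\ne0,t$, with a majorant in $L^2(\ud s)$, because $\beta_c<\alpha\kappa$ and $\beta_c<1/2$. The operator $\calD$ is the Fourier multiplier given by a constant times $|\cdot|^{\beta_c}$. By Plancherel's theorem we can choose $c_\calD>0$ so that $\|\calD f\|_{L^2(\R;\calK)}=\|f\|$. Let $U$ be the isometry of $L^2(\R;\calK)$ given by $Uf(s,\xi)=e^{i\xi\cdot\hB_s}f(s,\xi)$. Set
\[
G=U^{-1}\calD\,g_t(X+\hB),\qquad\bar G=\widehat\E\,G .
\]
By Jensen's inequality, $\bar G$ satisfies the hypothesis of Lemma \ref{L:Apriori} for every $\delta$.

We have $g_t(X+\hB)=g_t(\hB)+Ug_t(X)$. Hence $\bar G$ is a deterministic vector plus $Mg_t(X)$, where $M=\widehat\E\,U^{-1}\calD U$. The H\"older norm of $Ug_t(X)$ on $[0,t]$ is $\widehat\E$-integrable. So Fubini's theorem gives, for $f$ in the linear span of the realizations of $g_t(X)$,
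\[
Mf(\cdot,\xi)=\calD f(\cdot,\xi)+c_\calD\,k_\xi*f(\cdot,\xi),\qquad
k_\xi(r)=\frac{1-e^{-\delta|\xi|^2|r|/2}}{|r|^{3/2-H}}=|r|^{-\beta_c}\int_0^{\delta|\xi|^2/2}e^{-b|r|}\ud b .
\]
The kernel $k_\xi$ is integrable, and it is a positive mixture of the functions $e^{-b|r|}$. Its Fourier transform is therefore nonnegative, and $\|Mf\|_{L^2}\ge\|\calD f\|_{L^2}=\|f\|$. A deterministic vector does not affect $F_0$. By Lemma \ref{L:F}(b) and Brownian scaling,
\[
F_0(\bar G)\ge F_0(g_t(X))=F_0\big((1-\delta)^{-H}g_{(1-\delta)t}(B)\big)\ge F_0\big(g_{(1-\delta)t}(B)\big).
\]

Since $Z(g_t(B))=\widehat\E Z(g_t(X+\hB))$ and $q\le1$, Jensen's inequality gives $F_q(g_t(B))\ge\widehat\E F_q(G)$. Apply Lemma \ref{L:Tilt}(a) for fixed $\hB$, average over $\hB$, and use \eqref{E:Gibbs}. From now on $\bE$ includes the average over the independent process $\hB$. For every label $A$ we obtain
\begin{equation}\label{E:Gain}
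qF_q(g_t(B))\ge qF_0\big(g_{(1-\delta)t}(B)\big)+\frac{q^2}4\,\bE\big\|\bE[g_t(X+\hB)\mid A,\hB]\big\|^2-2\Ent(A).
\end{equation}

\paragraph{Step 2. Choice of a time scale.}
Fix $\gamma'\in(\gamma,2H)$ and put $\eta=(2H-\gamma')/2$. Fix an integer $N$ with $2H(1+(N-1)\eta)>2+\gamma'$. By (i), there are arbitrarily large $R$ for which the shell $\Xi=\{R^{-1}\le|\xi|<2R^{-1}\}$ satisfies $\mu(\Xi)\ge R^{-\gamma'}$. For such an $R$, set
\[
T_j=\lceil R^{1+(j-1)\eta}\rceil\quad(0\le j\le N),\qquad\delta=R^2/T_N,
\]
and let $t$ be a multiple of $2T_0\cdots T_N$. The constants below do not depend on $R$ or $t$.

Let $|\cdot|_\Xi$ be the $L^2$ norm for the normalized restriction of $\mu$ to $\Xi$. Put $f(s)=e^{i\xi\cdot(X_s+\hB_s)}$ and
\[
D(T)=\frac1{tT}\int_0^T\!\!\int_0^{t-r}\bE|f(s+r)-f(s)|_\Xi^2\,\ud s\,\ud r .
\]
By \eqref{E:Osc}, $D(T_0)\le CT_0^2/R^2\le CR^{-2\eta}$. Since $\hB$ is independent of $X$, the integrand is at least $2(1-e^{-\delta r/(2R^2)})$. Hence $D(T_N)\ge1/5$. Let $j$ be the first index with $D(T_j)\ge100^{j-N}/5$. For large $R$ we have $j\ge1$. With $T=T_j$ and $T'=T_{j-1}$,
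\begin{equation}\label{E:Scale}
D(T)\ge100^{-N}/5,\qquad D(T')\le D(T)/100 .
\end{equation}

\paragraph{Step 3. The label.}
Divide $[0,t)$ into intervals $I_k$ of length $T'$. By averaging, there are deterministic $s_k\in I_k$ with
\[
\sum_k\int_{I_k}\bE|f(s)-f(s_k)|_\Xi^2\,\ud s\le2tD(T').
\]
Let $A=(\lfloor X_{s_k}\rfloor)_k$. Lemma \ref{L:Ent}, applied to the increments of this sequence, and \eqref{E:Osc} give $\Ent(A)\le C(t/T')\log R$.

Put $\bar f(s)=\bE[f(s)\mid A,\hB]$. On $I_k$, this approximates $f(s)$ in mean square at least as well as $\exp(i\xi\cdot(\lfloor X_{s_k}\rfloor+\hB_{s_k}))$ does. By \eqref{E:Scale}, for large $R$,
\[
\frac1t\int_0^t\bE|f(s)-\bar f(s)|_\Xi^2\,\ud s\le4D(T')+8dR^{-2}\le D(T)/20 .
\]
By the triangle inequality, the analogue of $D(T)$ for $\bar f$ is at least $(1-2/\sqrt{20})^2D(T)\ge D(T)/4$. Keeping only the frequencies in $\Xi$ and the time lags below $T$ in \eqref{E:Norm}, we find
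\[
\bE\big\|\bE[g_t(X+\hB)\mid A,\hB]\big\|^2\ge c\,t\,R^{-\gamma'}T^{2H-1}.
\]
Since $T\ge R$ and $T'/T\ge R^{-\eta}/2$, the right side is at least $c(t/T')R^\eta$. For large $R$ it absorbs the entropy term in \eqref{E:Gain}. Use $T\le T_N$, divide by $t$, and let $t\to\infty$:
\[
\ell(q)\ge(1-\delta)\ell(0)+cR^{-\gamma'}T_N^{2H-1}=\ell(0)+\delta\big(cR^{-2-\gamma'}T_N^{2H}-\ell(0)\big).
\]
By the choice of $N$, the last bracket is positive for large $R$.
\end{proof}

\subsection{Dimension one}

\begin{proof}[Proof of \eqref{E:Goal} in case (ii)]
We take $G=\bar G=g_t(B)$ and amplify the noise in a thin tube around the path.

\paragraph{Step 1. Discretization.}
Let $t$ and $1/\tau$ be integers. Let $B^\tau$ be the step path equal to $\sqrt\tau\lfloor B_{k\tau}/\sqrt\tau\rfloor$ on $[k\tau,(k+1)\tau)$. By Proposition \ref{P:Pert} and Lemma \ref{L:Apriori},
\[
\bE\|G-g_t(B^\tau)\|^2\le C\tau^{2H+\alpha-1}t .
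\]
Fix $\tau$ so that the right side is at most $\ell(0)^2t/(32C_1)$. Suppose that the range of $P_A$ contains $g_t(B^\tau)$. Lemma \ref{L:Apriori} then gives $\bE\zeta(G-P_AG)\le\ell(0)t/4$. Also $\bE\zeta(G)\ge F_0(G)$, by \eqref{E:Gibbs} and $\bE\log\rho\ge0$. For large $t$, therefore,
\begin{equation}\label{E:Proj}
\bE\,\zeta(P_AG)\ge\ell(0)t/2 .
\end{equation}

\paragraph{Step 2. A scale on which the path is nearly straight.}
Let $K\ge4$ be an integer, $\epsilon=K^{-1/2}$ and $k_0=\lceil C_2K\rceil$. Let $t$ be a multiple of $K^{k_0}$. Write $\Pi_T$ for the linear interpolation of $B$ between multiples of $T$, and put $e(T)=t^{-1}\bE\int_0^t|\dot\Pi_T|^2$. By \eqref{E:Osc}, $0\le e(T)\le C_2$. So for some $T\in\{K,K^2,\dots,K^{k_0}\}$ we have, using orthogonality,
\[
t^{-1}\,\bE\int_0^t|\dot\Pi_{T/K}-\dot\Pi_T|^2=e(T/K)-e(T)\le1/K .
\]
Divide $[0,t)$ into $n=t/T$ intervals $I_j$ of length $T$. Bound $\Pi_{T/K}-\Pi_T$ by the Cauchy-Schwarz inequality, and bound $B-\Pi_{T/K}$ by \eqref{E:Osc} at scale $T/K$. This gives
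\begin{equation}\label{E:Tube}
\sum_j\bE\sup_{I_j}|B-\Pi_T|^2\le CTt/K=Cn(\epsilon T)^2 .
\end{equation}

\paragraph{Step 3. The label.}
Let $A$ consist of the integers $\lfloor B_{jT}/(\epsilon T)\rfloor$ and $r_j=\lceil\sup_{I_j}|B-\Pi_T|/(\epsilon T)\rceil$, $1\le j\le n$. By \eqref{E:Osc}, \eqref{E:Tube} and Lemma \ref{L:Ent}, $\Ent(A)\le Cn\log(1/\epsilon)$.

For $s\in I_j$, the label determines $B_s$ up to an error $(r_j+1)\epsilon T$, and $\epsilon T\ge1$. Since $d=1$, the path $B^\tau$ has at most $C(r_j+1)\epsilon T$ possible values $z$ on each interval $[k\tau,(k+1)\tau)\subset I_j$. Let $P_A$ be the projection onto the span of all the corresponding vectors $Y(z)1_{[k\tau,(k+1)\tau)}$. Its range contains $g_t(B^\tau)$, and $\bE N_A\le C\epsilon Tt$ by \eqref{E:Tube}. Lemma \ref{L:Tilt}(b) and \eqref{E:Proj} give
\[
qF_q(G)-qF_0(G)\ge\tfrac12q\eta\,\ell(0)\,t-C\eta^2\epsilon Tt-C(t/T)\log(1/\epsilon),
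\]
with $C$ independent of $K$ and $t$. Take $\eta=c/(\epsilon T)$ with $c$ small. The right side is then at least $(t/T)[c'/\epsilon-C\log(1/\epsilon)]$, where $c'>0$ does not depend on $K$. For a large fixed $K$ this exceeds $tK^{-k_0}$. Let $t\to\infty$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{L:F}
Let $G,G'$ be Hilbert space valued functions of $B$ whose squared norms have all exponential moments, and let $p\ge0$.
\begin{enumerate}[(a)]
\item We have $0\le F_0(G)\le F_p(G)\le\log\E^B\exp(\frac{p\vee1}2\|G\|^2)$. The functional $F_p$ is even and convex. For $0<\epsilon\le1/2$,
\[
F_p(G+G')\le F_p(G)+\epsilon F_p(2G)+\epsilon F_p(G'/\epsilon).
\]
\item If $\|\sum_ic_iG(b_i)\|\le\|\sum_ic_iG'(b_i)\|$ for all finite families of paths $b_i$ and reals $c_i$, then $F_p(G)\le F_p(G')$. Here the two Hilbert spaces may differ.
\item If $\E^Be^{\|G\|^2}\le e^K$ and $0<p\le1$, then $F_p(G)\le F_0(G)+pK+p^{-1}\log2$.
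\end{enumerate}
\end{lemma}
\begin{proof}
(a) The bounds follow from the inequalities of Jensen and Minkowski. Evenness follows from the symmetry of $\zeta$, and convexity from H\"older's inequality. For the last claim write $G+G'=(1-2\epsilon)G+\epsilon(2G)+\epsilon(G'/\epsilon)$.

(b) We have $G=\Theta G'$ for a linear contraction $\Theta$. So the Gaussian field $\zeta(G')$, indexed by paths, has the law of $\zeta(G)$ plus an independent centered Gaussian field. Since $\log Z$ is a convex function of the field, Jensen's inequality applies.

(c) Write $Z(G)=Z_1+Z_2$ according to whether $\|G\|^2\le2K$ or not. Then $\E Z_2\le\E^Be^{\|G\|^2-K}\le1$. The variable $\log Z_1$ is $\sqrt{2K}$-Lipschitz under Cameron-Martin shifts of $\zeta$. Gaussian concentration \cite{Led} gives $\E Z_1^p\le\exp(p\,\E\log Z_1+p^2K)$. Hence $\E Z(G)^p\le\E Z_1^p+1\le2\exp(pF_0(G)+p^2K)$.
\end{proof}

\begin{lemma}\label{L:Ent}
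For $\Z^k$-valued random variables $X_1,\dots,X_n$,
\[
\Ent(X_1,\dots,X_n)\le C_k\,n\log\Big(2+\frac1n\sum_j\E|X_j|^2\Big).
\]
\end{lemma}
\begin{proof}
The entropy is at most $-\sum_j\E\log\pi(X_j)$ for any probability $\pi$ on $\Z^k$. Take $\pi(z)$ proportional to $(1+|z|^2)^{-k}$ and use the concavity of the logarithm.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CM}
Carmona, Ren\'e A. and Molchanov, S. A.
\newblock Parabolic Anderson problem and intermittency.
\newblock {\em Mem. Amer. Math. Soc.} 108 (1994), no. 518.

\bibitem{Cha}
Chatterjee, Sourav.
\newblock A general method for lower bounds on fluctuations of random variables.
\newblock {\em Ann. Probab.} 47 (2019), 2140--2171.

\bibitem{CHKN}
Chen, Le and Hu, Yaozhong and Kalbasi, Kamran and Nualart, David.
\newblock Intermittency for the stochastic heat equation driven by a rough time fractional Gaussian noise.
\newblock {\em Probab. Theory Related Fields} 171 (2018), 431--457. arXiv:1602.05617.

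\bibitem{XC}
Chen, Xia.
\newblock Parabolic Anderson model with a fractional Gaussian noise that is rough in time.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 792--825.

\bibitem{CHSX}
Chen, Xia and Hu, Yaozhong and Song, Jian and Xing, Fei.
\newblock Exponential asymptotics for time-space Hamiltonians.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1529--1561.

\bibitem{HLN}
Hu, Yaozhong and Lu, Fei and Nualart, David.
\newblock Feynman-Kac formula for the heat equation driven by fractional noise with Hurst parameter $H<1/2$.
\newblock {\em Ann. Probab.} 40 (2012), 1041--1068.

\bibitem{KMV}
Kalbasi, Kamran and Mountford, Thomas S. and Viens, Frederi G.
\newblock Anderson polymer in a fractional Brownian environment: asymptotic behavior of the partition function.
\newblock {\em J. Theoret. Probab.} 31 (2018), 1429--1468. arXiv:1602.05491.

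\bibitem{Lac}
Lacoin, Hubert.
\newblock Influence of spatial correlation for directed polymers.
\newblock {\em Ann. Probab.} 39 (2011), 139--175.

\bibitem{Led}
Ledoux, Michel.
\newblock {\em The concentration of measure phenomenon.}
\newblock American Mathematical Society, Providence, RI, 2001.

\bibitem{MNX}
Ma, Nicolas and Nualart, David and Xia, Panqiu.
\newblock Intermittency for the parabolic Anderson model of Skorohod type driven by a rough noise.
\newblock arXiv:2001.10093 (2020).

\end{thebibliography}
\end{document}
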